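\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\Ca}{{\mathcal C}}
\newcommand{\Gr}{{\mathcal G}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ve}{{\varepsilon}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\sloppy
\title[The Young type theorem without regularity assumptions]
{The Young type theorem in Fock spaces\\ without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baranov, Belov and Borichev showed that in a Fock space with a sufficiently
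regular radial weight, every complete and minimal system of reproducing kernels
has a complete biorthogonal system. We obtain the same conclusion for arbitrary
radial measures and for all exponents $0<p<\infty$. We also prove it for two
classes of non-radial measures, with no smoothness, provided that the
polynomials are dense. On the other hand, the density of the polynomials alone
is not sufficient: we construct a weighted Fock space with dense polynomials in
which a biorthogonal system has infinite defect.
\end{abstract}

\maketitle

\section{Introduction and the main results}

Given a positive Borel measure $\mu$ on $\CC$ and $0<p<\infty$, denote by
$\FF^p_\mu$ the space of entire functions $f$ such that
$$
\|f\|^p=\int_\CC|f|^p\,d\mu<\infty .
$$
We always assume that $\FF^p_\mu$ contains the polynomials and that
\begin{equation}\label{eval}
\max_{|z|\le R}|f(z)|\le C_R\|f\|,\qquad f\in\FF^p_\mu,\ R>0.
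\end{equation}
For a radial (that is, rotation invariant) measure, this just means that $\mu$
has finite moments and unbounded support. If $p=2$ and $d\mu=e^{-h}dm_2$, where
$m_2$ is area measure, we get the weighted Fock space $\FF_h$.

A set $\Lambda\subset\CC$ is called {\it exact} for $\FF^p_\mu$ if it is a
uniqueness set and none of its proper subsets is. For $p=2$ this is the same as
to say that the reproducing kernels $\{k_\lambda\}_{\lambda\in\Lambda}$ form a
complete and minimal system. If $\Lambda$ is exact, then for each
$\lambda\in\Lambda$ there is a unique $g_\lambda\in\FF^p_\mu$ equal to $1$ at
$\lambda$ and to $0$ on the rest of $\Lambda$. These functions form the
{\it biorthogonal system}. Since zeros can be divided out in $\FF^p_\mu$, we have
$$
g_\lambda(z)=\frac{G(z)}{G'(\lambda)(z-\lambda)},
$$
where the {\it generating function} $G$ is entire, has simple zeros at the
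points of $\Lambda$, and has no other zeros. We ask whether the system
$\{g_\lambda\}_{\lambda\in\Lambda}$ is complete, as it must be if every
$f\in\FF^p_\mu$ is to be recovered by summing, in some way, the Lagrange series
$\sum f(\lambda)g_\lambda$.

For the Paley--Wiener space, the positive answer is a theorem of
R.~Young~\cite{young}. A.~Baranov and Yu.~Belov~\cite{bb} found de Branges
spaces where the answer is negative, and Belov~\cite{belov} proved that it is
positive for the classical Fock space, $h(z)=\pi|z|^2$. Then Baranov, Belov and
A.~Borichev~\cite{bbb} established the completeness in $\FF_h$ for radial
$C^2$ weights satisfying
\begin{equation}\label{reg}
\log(r+|h'(r)|+|h''(r)|)=o(h(r)),\qquad r\to\infty .
\end{equation}
For spaces of zero exponential type with dense polynomials, the completeness
follows, with no smoothness of the weight and for $1\le p<\infty$, from the
description of nearly invariant subspaces due to A.~Aleman, Baranov, Belov and
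H.~Hedenmalm~\cite[Corollaries 1.4 and 1.6]{abbh}.

Our first result settles the radial case.

\begin{theorem}\label{th1}
Let $\mu$ be a radial measure, let $0<p<\infty$, and let $\Lambda$ be exact for
$\FF^p_\mu$. Then the system $\{g_\lambda\}_{\lambda\in\Lambda}$ is complete in
$\FF^p_\mu$.
\end{theorem}

A radial space $\FF_h$ that misses some polynomial is finite dimensional, and
then there is nothing to prove. Thus, \eqref{reg} can simply be deleted from the
theorem of~\cite{bbb}. We derive Theorem~\ref{th1} from a statement in which the
angular distribution of $\mu$ is arbitrary.

\begin{theorem}\label{th2}
Let $0<p<\infty$, and let $\Lambda$ be exact for $\FF^p_\mu$, with generating
function $G$. Suppose that one of the following conditions holds:
\begin{itemize}
\item[(A)] $\mu$ is carried by distinct circles $\{|z|=r_k\}$, $0<r_k\to\infty$,
and for every $n$ we have $\mu(\{|z|=r_k\})=O(k^{-n})$, $k\to\infty$;
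\item[(B)] $\displaystyle\int_\CC\Bigl(\max_{|\zeta|=|z|+1}\log^+|G(\zeta)|\Bigr)^n d\mu(z)<\infty$
for every $n$.
\end{itemize}
Then the closed linear span of $\{g_\lambda\}_{\lambda\in\Lambda}$ contains the
polynomials. In particular, this system is complete if the polynomials are dense
in $\FF^p_\mu$.
\end{theorem}

Condition (B) holds for every $\mu$ if $G$ is of finite order. So the Young type
theorem is true in all spaces $\FF^p_\mu$ with dense polynomials that consist of
functions of finite order. It is now natural to conjecture that the density of
the polynomials is all that is needed. This is false. In fact, one cannot even
replace the circles in (A) by the dilates of a fixed quasicircle.

\begin{theorem}\label{th3}
There exist a quasicircle $\Gamma$ surrounding the origin, a number $\rho>1$,
and a measure $\mu$ carried by the curves $\rho^k\Gamma$, $k\ge1$, with
$\mu(\rho^k\Gamma)\le4^{-k}$, such that
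\begin{itemize}
\item[(a)] the polynomials are dense in $\FF^2_\mu$;
\item[(b)] $\FF^2_\mu=\FF_h$, with equivalent norms, for some $h\in C^\infty(\CC)$;
\item[(c)] for some exact set $\Lambda$, the closed linear span of
$\{g_\lambda\}_{\lambda\in\Lambda}$ has infinite codimension.
\end{itemize}
\end{theorem}

Let us describe the method. Following~\cite{bbb}, we associate with a functional
annihilating all $g_\lambda$ an entire function $T$, the quotient of an
integrated divided difference by the generating function. In~\cite{bbb},
condition \eqref{reg} serves to show that $GT$ lies in the space. In our setting
only weak type estimates are at hand, and we argue differently. The uniqueness
property of $\Lambda$ supplies a second functional. We multiply the Cauchy
transforms associated with the two functionals, divide by the generating
function, and estimate the resulting almost analytic function by the maximum
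principle. The barrier we use is built on ideas behind Hall's lemma,
{\O}ksendal's theorem on the harmonic measure of subsets of a line, and the
Hayman--Wu theorem; see \cite{bj,fhm,gm}. In the proof of Theorem~\ref{th3} we
choose $\Lambda$ among the zeros of a Cauchy transform, as in~\cite{bb}. The
point is that near a non-rectifiable curve such zeros may violate the Blaschke
condition.

\section{Preliminaries}

We write $D(z,r)$ for an open disc, $aD$ for the disc concentric with $D$ and
$a$ times larger, $\DD=D(0,1)$, and $\TT=\partial\DD$; $m$ is normalized
Lebesgue measure on $\TT$. The constants implicit in $\lesssim$, $\gtrsim$,
$\asymp$ are absolute. A positive measure $\sigma$ has {\it linear growth} if
$\sigma(D(z,s))\le s$ for all $z$ and $s$. For a finite complex measure $\nu$ put
$$
\Ca\nu(z)=\int\frac{d\nu(\zeta)}{z-\zeta},\qquad
\nu^*(z)=\sup_{s>0}\biggl(\Bigl|\int_{|\zeta-z|>s}\frac{d\nu(\zeta)}{z-\zeta}\Bigr|
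+\frac{|\nu|(\overline{D(z,s)})}{s}\biggr).
$$
Integrable functions on $\CC$ are identified with absolutely continuous measures.

\begin{lemma}\label{weak}
Every continuum $K$ carries a measure $\sigma$ of linear growth such that
$\sigma(K)\gtrsim\diam K$ and
$$
\sigma(\{\nu^*>y\})\lesssim\|\nu\|/y
$$
for all finite complex measures $\nu$ on $\CC$ and all $y>0$. The last estimate
also holds for arc length on any circle.
\end{lemma}

\begin{proof}
This is a combination of known results. The analytic capacity of $K$ is at least
$\diam K/4$. Hence, by Tolsa's theorem (\cite{tolsa}, \cite[Chapters 4 and 6]{book}),
$K$ carries a measure $\sigma$ of linear growth and of mass $\gtrsim\diam K$
for which the truncated Cauchy operators have norms $\lesssim1$ on $L^2(\sigma)$.
For such a measure, and in particular for a constant multiple of arc length on a
circle, the maximal Cauchy transform maps finite measures boundedly to
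$L^{1,\infty}(\sigma)$; see \cite{ntv} or \cite[Chapter 2]{book}. The second term
in $\nu^*$ is handled by the Vitali covering lemma.
\end{proof}

In particular,
\begin{equation}\label{kolm}
\int_\TT\nu^*(r\zeta)^{1/2}\,dm(\zeta)\lesssim(\|\nu\|/r)^{1/2},\qquad r>0.
\end{equation}

\begin{lemma}\label{lap}
If $Y$ is a smooth complex function and $0<\gamma<1$, then on $\{Y\ne0\}$ we have
$$
\Delta|Y|^\gamma\ge-|Y|^{\gamma-1}|\Delta Y|-4|Y|^{\gamma-2}|\bar\partial Y|^2 .
$$
\end{lemma}

\begin{proof}
Put $b=\bar\partial Y/Y$ and $a=2\partial\log|Y|=\partial Y/Y+\bar b$. Then
$$
|Y|^{-\gamma}\Delta|Y|^\gamma=\gamma\,{\rm Re}\,\frac{\Delta Y}{Y}
+4\gamma|b|^2-4\gamma\,{\rm Re}\,(ab)+\gamma^2|a|^2,
$$
and the sum of the last two terms is at least $-4|b|^2$.
\end{proof}

Next we construct the barrier. Laplacians of non-smooth functions are understood
in the sense of distributions.

\begin{lemma}\label{bar}
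There is an absolute constant $\gamma\in(0,1/4)$ with the following property.
Let $\Gamma=r\TT$, and let $t$ be a positive function on $\CC$ with Lipschitz
constant $1/100$ such that $t\le r/50$ on $\Gamma$. Put
$$
D_z=D(z,100\,t(z)),\qquad U=\bigcup_{x\in\Gamma}D(x,t(x)).
$$
Let $Z$ be a closed set such that, for every $x\in\Gamma$, the interior of
$Z\cap3D_x$ carries a measure of linear growth and of mass $\gtrsim t(x)$.
Finally, let $f\ge1$ be a Borel function on $\Gamma$ with
$\int_\TT f(r\zeta)^{1/2}dm(\zeta)\lesssim1$. Then there is a positive continuous
function $V$ on $\CC$ such that
\begin{itemize}
\item[(a)] $V\lesssim1$ on $D(0,r/2)$, and $\int_\TT V(s\zeta)\,dm(\zeta)\lesssim1$ for all $s>0$;
\item[(b)] if $\overline{D_z}$ meets $\Gamma$, then
$V\gtrsim\inf_{\Gamma\cap20D_z}f^{2\gamma}$ on $3D_z$;
\item[(c)] $-\Delta V\gtrsim Vt^{-2}\one_U$ in $\CC\setminus Z$.
\end{itemize}
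\end{lemma}

\begin{proof}
By scaling, we may assume that $\Gamma=\TT$.
\smallskip

{\it Step 1: Green potentials.} Put $\delta(z)=|1-|z|^2|$ and
$$
\Gr(z,\zeta)=\log^+\Bigl|\frac{1-\bar\zeta z}{z-\zeta}\Bigr|
\le\frac12\log\Bigl(1+\frac{\delta(z)\delta(\zeta)}{|z-\zeta|^2}\Bigr),\qquad\zeta\notin\TT.
$$
This is the Green function of the side of $\TT$ containing $\zeta$, extended by
zero. Hence,
\begin{equation}\label{green}
\frac1{2\pi}\Delta\Gr(\cdot,\zeta)=\frac{\delta(\zeta)}{|x-\zeta|^2}\,dm(x)-\delta_\zeta,
\end{equation}
where $\delta_\zeta$ is the unit mass at $\zeta$. If $\sigma$ is a measure of
linear growth on $D(0,7)\setminus\TT$, then
\begin{equation}\label{hall}
\int\frac{\Gr(z,\zeta)}{\delta(\zeta)}\,d\sigma(\zeta)\lesssim1,\qquad z\in\CC.
\end{equation}
Indeed, for $|z|\ge14$ the integrand is bounded. For $|z|<14$ and
$s=\dist(z,\TT)$, it is $\lesssim s|z-\zeta|^{-2}$ if $|z-\zeta|\ge s/2$, and
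$\lesssim s^{-1}\log(s/|z-\zeta|)$ otherwise. It remains to sum over dyadic
annuli centered at $z$.
\smallskip

{\it Step 2: a bounded superharmonic function.} Cover $\TT$ by finitely many
discs $D(x_j,t(x_j))$, $x_j\in\TT$, and let $\sigma_j$ be the corresponding
measures in the interior of $Z\cap3D_{x_j}$. Restricting and mollifying, we may
assume that they have bounded densities and compact supports in $Z\setminus\TT$.
The functions
$$
u_j(z)=\int\frac{\Gr(z,\zeta)}{\delta(\zeta)}\,d\sigma_j(\zeta),\qquad u=\max_j u_j
$$
are continuous and vanish on $\TT$, and $0\le u\lesssim1$ by \eqref{hall}.
By \eqref{green}, in $\CC\setminus Z$ the measure $\Delta u_j$ is positive, is
carried by $\TT$, and is $\gtrsim t^{-1}dm$ on $D(x_j,t(x_j))$. The function
$u-u_j\ge0$ is subharmonic in $\CC\setminus(Z\cup\TT)$ and vanishes on $\TT$, so
it is subharmonic in $\CC\setminus Z$. Therefore,
$$
\Delta u\gtrsim t^{-1}dm\quad\text{in }\CC\setminus Z.
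$$

For $\zeta\in U$ we have $\delta(\zeta)\lesssim t(\zeta)\asymp t(\zeta/|\zeta|)$.
Integrating in polar coordinates, we see that the measure
$\sigma_0=t^{-1}\one_U\,dm_2$ satisfies $\sigma_0(D(z,s))\lesssim s$. By
\eqref{hall}, the continuous function
$$
q(z)=\int_U\Gr(z,\zeta)\,\frac{dm_2(\zeta)}{t(\zeta)^2}
$$
satisfies $0\le q\lesssim1$. By \eqref{green},
$\Delta q/(2\pi)=b\,dm-t^{-2}\one_U\,dm_2$, where
$$
b(x)=\int_U\frac{\delta(\zeta)\,dm_2(\zeta)}{|x-\zeta|^2t(\zeta)^2}
\lesssim\int_{D(x,t(x))}\frac{dm_2(\zeta)}{|x-\zeta|\,t(x)^2}
+\int_{|x-\zeta|\ge t(x)}\frac{d\sigma_0(\zeta)}{|x-\zeta|^2}\lesssim\frac1{t(x)}.
$$
Thus, for a small absolute $\ve>0$, the function $\theta=1+\sup u-u+\ve q$ satisfies
\begin{equation}\label{theta}
\theta\asymp1\ \text{ on }\CC,\qquad
-\Delta\theta\gtrsim t^{-1}dm+t^{-2}\one_U\,dm_2\ \text{ in }\CC\setminus Z.
\end{equation}

{\it Step 3: a majorant for $f$.} Let $\omega=(M(f^{1/2}))^{1/2}$, where $M$ is
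the Hardy--Littlewood maximal operator on $\TT$. Then $\omega\ge f^{1/4}$ a.e.,
$\int\omega\,dm\lesssim1$, and, by the Coifman--Rochberg theorem~\cite{cr},
\begin{equation}\label{a1}
\frac1{m(J)}\int_J\omega\,dm\lesssim\essinf_J\omega\quad\text{for every arc }J.
\end{equation}
Put
$$
w(z)=\int_\TT{\rm Re}\,\frac{y+(1-t(y))z}{y-(1-t(y))z}\;\omega(y)\,dm(y),\qquad|z|\le1,
$$
and $w(z)=w(1/\bar z)$ for $|z|>1$. This function is positive, continuous, and
harmonic off $\TT$, and $w(0)\lesssim1$. For $x\in\TT$ and $0\le s\le1$,
integration over the arc $J(x,s)=\TT\cap D(x,s+t(x))$ gives
\begin{equation}\label{low}
w((1-s)x)\gtrsim\essinf_{J(x,s)}\omega .
\end{equation}
Furthermore, $w$ is smooth up to $\TT$ from either side, and
$|y-(1-t(y))x|\asymp t(x)+|x-y|$ for $x,y\in\TT$. By \eqref{a1} and \eqref{low},
the normal derivatives of $w$ at $x\in\TT$ are bounded by a constant times
$$
\int_\TT\frac{\omega(y)\,dm(y)}{(t(x)+|x-y|)^2}
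\lesssim\frac1{t(x)}\essinf_{J(x,0)}\omega\lesssim\frac{w(x)}{t(x)} .
$$
So $|\Delta w|\lesssim w\,t^{-1}dm$.
\smallskip

{\it Step 4.} Let $V=w^a\theta^{1-a}$, $0<a<1/2$. Since $V$ is a concave function
of the pair $(w,\theta)$,
$$
\Delta V\le V\Bigl(a\,\frac{\Delta w}{w}+(1-a)\frac{\Delta\theta}{\theta}\Bigr).
$$
(This is clear for smooth functions, and extends by mollification to continuous
functions whose Laplacians are measures.) By \eqref{theta} and Step 3, we get (c)
for a small absolute $a$. Put $\gamma=a/8$. Property (a) follows from Harnack's
inequality and the mean value property of $w$.

To check (b), let $d$ be the radius of $D_z$, let $x_0\in\TT\cap\overline{D_z}$,
and let $\zeta\in3D_z$. One of the points $\zeta$, $1/\bar\zeta$ has the form
$(1-s)x$ with $x\in\TT$, $0\le s\le1$, and it is within $4d$ of $x_0$. Hence,
$s\le4d$, $|x-z|\le9d$, $t(x)\le d/10$, and $J(x,s)\subset20D_z$. Now (b) follows
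from \eqref{low}.
\end{proof}

\section{Proofs of Theorems~\ref{th1} and \ref{th2}}

Put $N=2/\gamma$, with $\gamma$ from Lemma~\ref{bar}. Let $g$ be a transcendental
entire function with $\max_\TT|g|>1$. For a complex measure $\tau$, set
$$
[\tau]=\inf\sum_{k\ge1}\int_{\Gamma_k}(k^N+|g|)\,d|\tau| .
$$
Here the infimum is taken over all sequences of distinct circles
$\Gamma_k=r_k\TT$, $1\le r_k\to\infty$, whose union carries $\tau$; if there are
none, $[\tau]=\infty$. If $\tau$ is finite and $F\in L^1(|\tau|)$ is entire, we
define an entire function by
$$
A_\tau F(z)=\int\frac{F(z)-F(\zeta)}{z-\zeta}\,d\tau(\zeta).
$$
Theorem~\ref{th2} will follow by duality from the next statement.

\begin{proposition}\label{key}
Suppose that there are a measure $\xi$ with finite support in $\CC\setminus\DD$,
$g\xi\ne0$, and measures $\eta_n$ with $[\eta_n]\to0$, such that the functions
$A_{\xi-\eta_n}g/g$ are rational and vanish at infinity. Let $l\ge0$ be an
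integer, and let $\alpha$ be a measure such that
$[\alpha]+\int|z|^{l+1}d|\alpha|<\infty$ and $T=A_\alpha g/g$ is entire. Then
$\int z^l\,d\alpha=0$.
\end{proposition}

\begin{proof}
For each large $n$, we interlace almost optimal sequences of circles for
$\alpha$, $\xi$ and $\eta_n$, put $\TT$ in the first place, and delete
repetitions. This multiplies the indices by at most $4$. We get a sequence
$\Gamma_1=\TT,\Gamma_2,\dots$, depending on $n$, for which
\begin{equation}\label{small}
\sum_k\int_{\Gamma_k}(k^N+|g|)\,d|\eta_n|\to0,\qquad n\to\infty.
\end{equation}
Put $\beta=\xi-\eta_n$ and $R=A_\beta g/g$, and let $\alpha_k,\beta_k$ be the
restrictions of $\alpha,\beta$ to $\Gamma_k$. After multiplying all our measures
by a small constant independent of $n$, we may assume that
$$
\nu=\sum_k(k^N+|g|)(|\alpha_k|+|\beta_k|)
$$
has mass at most $1$. In Steps 1--3, $n$ is fixed, and the constants depend
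neither on $n$ nor on the value of $N$.
\smallskip

{\it Step 1: smoothing.} Let $d_j(z)$ be the largest $s$ such that the
oscillation of $\log\max(|g|,j^N)$ on $D(z,s)$ is at most $1$. Put
$$
d(z)=\min\Bigl\{1+|z|,\ \min_j\max\bigl(d_j(z),\dist(z,\Gamma_j)\bigr)\Bigr\}.
$$
The functions $d_j$ and $d$ are positive and have Lipschitz constant $1$. So
$t=d/100$ satisfies the assumptions of Lemma~\ref{bar} for each $\Gamma_k$. We
write $D_z=D(z,d(z))$ and $U_k=\bigcup_{x\in\Gamma_k}D(x,t(x))$. By the
definition of $d$,
\begin{itemize}
\item[(i)] if $x\in\Gamma_k$, then $k^N+|g|\asymp k^N+|g(x)|$ on $D_x$;
\item[(ii)] for every $x$ there is $j=j(x)$ such that $\overline{D_x}$ meets
both $\Gamma_j$ and $\{|g|>j^N\}$.
\end{itemize}
(If $d(x)=1+|x|$, take $j=1$.)

Fix a radial function $\chi\in C_0^\infty(\DD)$, $\chi\ge0$, with integral $1$.
For a measure $\tau$ on $\bigcup\Gamma_k$, define the smooth function
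$$
\tilde\tau(z)=\int\chi\Bigl(\frac{z-x}{t(x)}\Bigr)\frac{d\tau(x)}{t(x)^2}.
$$
The functions $\tilde\alpha_k$, $\tilde\beta_k$ and their derivatives vanish
outside $U_k$. By (i) and the Cauchy estimate for $g'$, we have
$\int(1+|g|)|\tilde\alpha|\,dm_2\lesssim1$ and
\begin{equation}\label{smooth}
|\nabla^i(g\tilde\alpha)(z)|+k^N|\nabla^i\tilde\alpha_k(z)|
\lesssim\frac{\nu(D(z,2t(z)))}{t(z)^{2+i}},\qquad i=0,1,\ k\ge1.
\end{equation}
The same holds for $\beta$. Put $F_\alpha=\Ca(g\tilde\alpha)$ and
$F_\beta=\Ca(g\tilde\beta)$. By the mean value property,
$A_{\tilde\alpha}g=A_\alpha g$ and $A_{\tilde\beta}g=A_\beta g$, that is,
\begin{equation}\label{fact}
F_\alpha=g\,(\Ca\tilde\alpha-T),\qquad F_\beta=g\,(\Ca\tilde\beta-R).
\end{equation}
Our main object is the function
\begin{equation}\label{Y}
Y=(\Ca\tilde\alpha-T)F_\beta=\frac{F_\alpha F_\beta}{g}=F_\alpha(\Ca\tilde\beta-R).
\end{equation}
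The first expression shows that $Y\in C^\infty(\CC)$ and, by \eqref{fact},
\begin{equation}\label{dbar}
\bar\partial Y=\pi\sum_k(F_\beta\tilde\alpha_k+F_\alpha\tilde\beta_k).
\end{equation}
The last one, together with \eqref{kolm} and the Cauchy--Schwarz inequality, gives
\begin{equation}\label{infty}
\int_\TT|Y(r\zeta)|^\gamma\,dm(\zeta)\to0,\qquad r\to\infty.
\end{equation}

{\it Step 2: local estimates.} Put
$$
f=1+\nu^*+(g\tilde\alpha)^*+(g\tilde\beta)^*,\qquad\ell(x)=\inf_{20D_x}f .
$$
Fix $x\in\Gamma_k$. Choose $y\in20D_x$ with $f(y)\le2\ell(x)$, and let
$Q=\overline{D(y,30\,d(x))}$. The masses of $\nu$, $|g\tilde\alpha|$ and
$|g\tilde\beta|$ on $Q$ are $\lesssim\ell(x)d(x)$. The modulus of
$\Ca(\one_{\CC\setminus Q}\,g\tilde\alpha)$ is $\lesssim\ell(x)$ at $y$, and that
of its derivative is $\lesssim\ell(x)/d(x)$ on $D(y,23\,d(x))$. Hence,
\begin{equation}\label{far}
|F_\alpha-\Ca(\one_Q\,g\tilde\alpha)|\lesssim\ell(x)\quad\text{on }3D_x .
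\end{equation}
Split $\one_Q\,g\tilde\alpha$ by means of a smooth cut-off function equal to $1$
on $D(x,2t(x))$ and supported in $D(x,3t(x))$. Using \eqref{smooth} for the inner
part and the bound on the mass for the outer part, we obtain
\begin{equation}\label{near}
|F_\alpha|+t|\nabla F_\alpha|+k^N\bigl(t|\tilde\alpha_k|+t^2|\nabla\tilde\alpha_k|\bigr)
\lesssim\ell(x)\quad\text{on }D(x,t(x)).
\end{equation}
Estimates \eqref{far} and \eqref{near} hold for $\beta$ as well.

Now let $j=j(x)$. By the maximum principle, the components of $\{|g|>j^N\}$ are
unbounded. By (ii), this set contains a continuum $K\subset3D_x$ of diameter at
least $d(x)$. Apply Lemma~\ref{weak} to $K$ and to the measures
$\one_Q\,g\tilde\alpha$, $\one_Q\,g\tilde\beta$. In view of \eqref{far}, we have
$|F_\alpha|+|F_\beta|\lesssim\ell(x)$ on a subset of $K$ carrying half of the
mass of $\sigma$. Since $Y=F_\alpha F_\beta/g$, for some absolute $C$ the open set
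$$
Z_x=\{z\in3D_x:\ |Y(z)|<Cj^{-N}\ell(x)^2\}
$$
carries a measure of linear growth and of mass $\gtrsim t(x)$.
\smallskip

{\it Step 3: the maximum principle.} Let $Z$ be the closure of the union of the
sets $Z_x$, $x\in\bigcup\Gamma_k$. By Step 2 and \eqref{kolm}, Lemma~\ref{bar}
applies to $\Gamma_k$, $t$, $Z$, $f$ and produces a function $V_k$. Put
$$
V=B\sum_kk^{-2}V_k,\qquad e=t|\bar\partial Y|+t^2|\Delta Y|,
$$
where $B$ is a large absolute constant. By property (a), the series converges
locally uniformly, and the means of $V$ over the circles $r\TT$ are $\lesssim1$.
Recall that $N\gamma=2$. By property (b), we have
$|Y|^\gamma\lesssim j^{-2}V_j$ on $Z_x$, where $j=j(x)$. By (b), \eqref{dbar} and
\eqref{near},
$$
e^\gamma\lesssim\sum_kk^{-2}V_k\one_{U_k}.
$$
Using also (c), we can choose $B$ so that
$$
|Y|^\gamma\le V\ \text{ on }Z,\qquad e^\gamma\le V\ \text{ on }\CC,\qquad
-\Delta V\ge5e^\gamma t^{-2}\ \text{ in }\CC\setminus Z.
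$$
The open set $O=\{|Y|^\gamma>V\}$ does not meet $Z$, and $|Y|>e$ on $O$. By
Lemma~\ref{lap}, $\Delta|Y|^\gamma\ge-5e^\gamma t^{-2}$ in $O$. Thus,
$|Y|^\gamma-V$ is subharmonic in $O$, and $\max(|Y|^\gamma-V,0)$ is subharmonic
in $\CC$. By \eqref{infty}, the latter function is identically zero. So
$|Y|^\gamma\le V$ on $\CC$. Since $TF_\beta=F_\beta\,\Ca\tilde\alpha-Y$, another
application of \eqref{kolm} gives
\begin{equation}\label{main}
\int_\TT|(TF_\beta)(r\zeta)|^\gamma\,dm(\zeta)\lesssim1,\qquad r\ge1.
\end{equation}

{\it Step 4: conclusion.} Outside a disc independent of $n$ we have
$F_\beta=\Ca(g\xi)-\Ca(g\tilde\eta_n)$. By (i), \eqref{small} and \eqref{kolm},
$\Ca(g\tilde\eta_n)\to0$ in measure on every circle $r\TT$ as $n\to\infty$. By
Fatou's lemma, \eqref{main} holds for all large $r$ with $F_\beta$ replaced by the
non-zero rational function $\Ca(g\xi)$. So the means of the subharmonic function
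$|T|^\gamma$ grow at most polynomially, and $T$ is a polynomial.

Fix $n$ again, and let $P(z)=z^{l+1}$. By \eqref{fact},
\begin{equation}\label{pol}
PT-A_\alpha P=\Ca(P\tilde\alpha)-\frac Pg\,\Ca(g\tilde\alpha).
\end{equation}
Since $g$ is transcendental, the set $\{|z|>1:\ |g(z)/P(z)|>\max_\TT|g|\}$ is not
empty, and its components are unbounded. For every $r$, this set contains a
continuum of diameter at least $r$ lying outside $D(0,r)$. By Lemma~\ref{weak},
the right-hand side of \eqref{pol} is $O(1/r)$ at some point of this continuum.
The left-hand side is a polynomial, and so it vanishes identically. Its value at
the origin is $-\int z^l\,d\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Fix $\lambda_0\in\Lambda$, and let $g$ be a multiple of $g_{\lambda_0}$ with
$\max_\TT|g|>1$. It is transcendental, because otherwise $G\in\FF^p_\mu$. Let
$\lambda_1,\lambda_2,\dots$ be its zeros. Every function in $\FF^p_\mu$ vanishing
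at these points is a multiple of $g$. The function $g/(\cdot-\lambda_j)$ is a
linear combination of $g_{\lambda_j}$ and $g_{\lambda_0}$. Suppose that some
monomial $z^l$ is not in the closed linear span of the functions
$g/(\cdot-\lambda_j)$, $j\ge1$.

In case (A) we may assume, after a dilation, that all $r_k\ge1$. We put
$S=\bigcup r_k\TT$, and $v_0=k^N$ on $r_k\TT$. In case (B) we put
$S=\CC\setminus\DD$ and
$$
v_0(z)=\bigl(|z|^3\log L(|z|+1)\bigr)^N,\qquad L(r)=3+r^{l+1}+\max_{r\TT}|g| .
$$
Choose a continuous function $\kappa\ge1$, tending to infinity at infinity, such
that $\kappa g\in L^p(\mu)$. In both cases,
$$
v=v_0+|z|^{l+1}+\kappa|g|\in L^p(\mu|_S).
$$
Let $X$ be the space of entire functions $F$ such that $F/v\in C_0(S)$, with the
norm $\sup_S|F|/v$. It is continuously embedded in $\FF^p_\mu$, and it contains
$z^l$, $g$, and the divided differences of $g$. By the Hahn--Banach and Riesz
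theorems, every bounded functional on $X$ is given by a measure $\tau$ on $S$ for
which $\int v\,d|\tau|$ equals the norm of the functional. In particular, there
is a measure $\alpha$ such that
$$
\int v\,d|\alpha|<\infty,\qquad\int z^l\,d\alpha=1,\qquad
\int\frac{g(z)}{z-\lambda_j}\,d\alpha(z)=0,\quad j\ge1.
$$
The last equalities mean that $A_\alpha g/g$ is entire.

Take distinct $a,b\in S\setminus\Lambda$, and put
$\xi=\delta_a/g(a)-\delta_b/g(b)$. Let $X_n$ be the subspace of functions in $X$
vanishing at $\lambda_1,\dots,\lambda_n$. The norm of $\xi$ on $X_n$ tends to
zero. Indeed, if $F_n$ is in the unit ball of $X_n$, then $\{F_n\}$ is a normal
family by \eqref{eval}. Its limit functions lie in $\FF^p_\mu$ by Fatou's lemma.
So they are multiples of $g$, and $\xi$ annihilates them. Consequently, there are
measures $\eta_n$ with $\int v\,d|\eta_n|\to0$ such that $\xi-\eta_n$ annihilates
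$X_n$. Then $\xi-\eta_n$ acts on $X$ as $\sum_{j\le n}c_{j,n}\delta_{\lambda_j}$, and
$$
A_{\xi-\eta_n}g(z)=g(z)\sum_{j=1}^n\frac{c_{j,n}}{z-\lambda_j}.
$$

In case (A) we have $[\tau]\le\int v\,d|\tau|$ for all measures $\tau$ on $S$,
and we arrive at a contradiction with Proposition~\ref{key}.

In case (B) we arrive at the same contradiction once we show that every measure
$\tau$ on $S$ with $\int v\,d|\tau|<\infty$ can be replaced by a measure $\tau'$
such that
\begin{equation}\label{disc}
[\tau']+\int|z|^{l+1}d|\tau'|\lesssim\int v\,d|\tau|
\end{equation}
and $\int F\,d\tau'=\int F\,d\tau$ for all entire $F$ that are
$O(|z|^{l+1}+|g|)$ on $S$. For $i\ge2$, let $\tau_i$ be the restriction of $\tau$
to the annulus $S_i=\{i/2\le|z|<(i+1)/2\}$, and put
$$
R_i=i/2+1,\qquad q_i=\bigl\lceil(i+2)\log\bigl((i+2)L(R_i)\bigr)\bigr\rceil .
$$
Apply Carath\'eodory's theorem to the convex hull of the compact set
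$$
\{(u,uz,\dots,uz^{q_i-1},|g(z)|):\ u\in\TT,\ z\in\overline{S_i}\}\subset\mathbb R^{2q_i+1}.
$$
We get a measure $\tau_i'$ on $\overline{S_i}$, consisting of at most $2q_i+2$
atoms, such that
$$
\|\tau_i'\|\le\|\tau_i\|,\qquad\int|g|\,d|\tau_i'|\le\int|g|\,d|\tau_i|,\qquad
\int z^s\,d(\tau_i-\tau_i')=0,\quad0\le s<q_i .
$$
The measure $\tau_i''=(2\pi\sqrt{-1})^{-1}\Ca(\tau_i-\tau_i')(z)\,dz$ on $R_i\TT$
acts on entire functions in the same way as $\tau_i-\tau_i'$, and
$$
\|\tau_i''\|\le2\|\tau_i\|\sum_{s\ge q_i}\Bigl(\frac{i+1}{i+2}\Bigr)^s\le\frac{2\|\tau_i\|}{L(R_i)}.
$$
The measure $\tau_i'+\tau_i''$ is carried by at most $2q_i+3$ circles centered at
the origin. If we list these circles for $i=2,3,\dots$ in turn, then those of the
$i$-th group get indices $k\lesssim iq_i\lesssim i^3\log L(R_i)$, so that
$k^N\lesssim\inf_{S_i}v_0$. Hence, $\tau'=\sum_i(\tau_i'+\tau_i'')$ satisfies
\eqref{disc} and has the required integrals.
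\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
We may assume that $\mu(\CC)=1$. Let $\varrho(s)$, $0<s<1$, be the non-increasing
rearrangement of $|z|$ with respect to $\mu$, and let
$r_k=\max(1,\varrho(2^{-k}))$. Then $r_k\to\infty$. For an entire function $F$,
the means $I(r)=\int_\TT|F(r\zeta)|^p\,dm(\zeta)$ do not decrease, and
$\|F\|^p=\int_0^1I(\varrho(s))\,ds$. Therefore,
$$
\|F\|^p\le\sum_{k\ge1}2^{-k}I(r_k)\le2\|F\|^p+I(1).
$$
By \eqref{eval}, the sum in the middle defines an equivalent (quasi)norm. The
corresponding measure satisfies (A): after equal circles are merged, the $k$-th
circle has mass at most $2^{1-k}$. Finally, the polynomials are dense. Indeed, for
$F\in\FF^p_\mu$ and $s<1$, the Taylor series of $F(s\,\cdot)$ converges in
$\FF^p_\mu$, and $F(s\,\cdot)\to F$ as $s\to1$, both by dominated convergence of
the means. It remains to apply Theorem~\ref{th2}.
\end{proof}

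\section{Proof of Theorem~\ref{th3}}

Define $\phi$ in $\DD$ by
$$
\phi(0)=0,\qquad\phi'(w)=\exp\Bigl(\ve\sum_{j\ge1}w^{2^j}\Bigr).
$$
For small $\ve>0$ we have $\sup_\DD(1-|w|^2)|\phi''(w)/\phi'(w)|<1$. By Becker's
theorem~\cite{becker}, $\phi$ maps $\DD$ conformally onto a bounded domain
$\Omega$ whose boundary $\Gamma$ is a quasicircle. By the Hardy--Littlewood high
indices theorem~\cite{hardy}, the series $\sum w^{2^j}$ has no finite radial
limits. Together with Privalov's uniqueness theorem, this shows that $1/\phi'$ has
finite angular limits only on a set of measure zero.

Choose $\rho\ge2$ with $\overline\Omega\subset\rho\Omega$. Put
$\Omega_k=\rho^k\Omega$, $\Gamma_k=\rho^k\Gamma$, $\phi_k=\rho^k\phi$ and
$\Phi_k=\phi_k^{-1}$, and let $\omega_k$ be the harmonic measure of $\Omega_k$ at
the origin. Consider the function
$$
H(z)=z\sum_{k\ge1}2^{-k}\,\Ca\omega_k(z).
$$

\begin{lemma}\label{zeros}
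There is $a\in\CC$, $|a|>1$, such that the sets
$$
W_k=\{\Phi_k(z):\ z\in\Omega_k\setminus\overline{\Omega_{k-1}},\ H(z)=a\},\qquad k\ge1,
$$
are discrete in $\DD$ and satisfy $\sum_{w\in W_k,\ w/|w|\in J}(1-|w|)=\infty$
for every arc $J\subset\TT$.
\end{lemma}

\begin{proof}
Outside $\overline{\Omega_k}$ we have $\Ca\omega_k=1/z$. In $\Omega_k$ we have
$\int\log|z-\zeta|\,d\omega_k(\zeta)=\log|z/\Phi_k(z)|$, whence
$\Ca\omega_k=1/z-\Phi_k'/\Phi_k$. So in
$\Omega_k\setminus\overline{\Omega_{k-1}}$ the function $H$ coincides with
$$
H_k(z)=1-\sum_{j\ge k}2^{-j}\,\frac{z\Phi_j'(z)}{\Phi_j(z)},
$$
which is analytic in $\Omega_k$. The function $H_k\circ\phi_k$ differs from
$-2^{-k}\phi(w)/(w\phi'(w))$ by a function continuous on $\overline\DD$. Hence, it
has finite angular limits almost nowhere on $\TT$, and it has unbounded
characteristic in every sector $\{w\in\DD\setminus\{0\}:\ w/|w|\in J\}$, where
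$J\ne\TT$ is an open arc.

By Frostman's theorem \cite[Chapter X]{nev}, the $a$-points of a function of
unbounded characteristic in a disc satisfy the Blaschke condition only for $a$ in
a set of zero capacity, and hence of zero area. We transfer this to our sectors
by a conformal map. The Green function of a sector is smaller than that of $\DD$.
So, for almost every $a$, the sum $\sum(1-|w|)$ over the $a$-points of
$H_k\circ\phi_k$ in the sector diverges. It remains to let $J$ run through a
countable base of arcs and to avoid the critical values of the functions $H_k$.
\end{proof}

\begin{lemma}\label{step}
Let $k\ge1$, and let $F$ be a continuous function without zeros on $\Gamma_k$.
For every sufficiently large $L$ there is an entire function $E$, whose zeros are
simple and belong to $\phi_k(W_k)$, such that
$$
|E-1|\le4^{-k}\ \text{ on }\overline{\Omega_{k-1}},\qquad|FE|\asymp L\ \text{ on }\Gamma_k .
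$$
\end{lemma}

\begin{proof}
For large $L$ there is a polynomial $\psi$, with $\psi(0)$ real, such that
$u={\rm Re}\,\psi>0$ and $\bigl|u-\log(L/|F\circ\phi_k|)\bigr|\le1$ on $\TT$. By
Lemma~\ref{zeros}, we can find finite subsets of $W_k\cap\{|w|>1-1/n\}$ for which
the measures $\sum(1-|w|)\delta_w$ converge weakly to $u\,dm$ as $n\to\infty$.
Let $B_n$ be the Blaschke products with these zeros, $B_n(0)>0$. Locally
uniformly in $z\in\DD$,
$$
\log\Bigl(\frac{|w|}{w}\cdot\frac{w-z}{1-\bar wz}\Bigr)
=-(1-|w|)\Bigl(\frac{w+z}{w-z}+o(1)\Bigr),\qquad|w|\to1 .
$$
Hence, $B_ne^\psi\to1$ locally uniformly in $\DD$, while $|B_ne^\psi|=e^u$ on
$\TT$. Fix a large $n$, and write $(B_ne^\psi)\circ\Phi_k=Pe^Q$, where $P$ is a
polynomial with zeros in $\phi_k(W_k)$, and $Q$ is analytic in $\Omega_k$ and
continuous on $\overline{\Omega_k}$. By Mergelyan's theorem, there is a polynomial
$Q_1$ as close to $Q$ on $\overline{\Omega_k}$ as we wish. Take $E=Pe^{Q_1}$.
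\end{proof}

{\it The construction.} We choose numbers $L_k$, entire functions $E_k$ and
integers $n_k$ by induction. Put $\|f\|_k=L_k^{-1}\|f\|_{L^2(\omega_k)}$. At the
$k$-th step, we take $L_k\ge C_02^k$, where $C_0\ge1$ is a large absolute
constant. We take it so large that Lemma~\ref{step} applies to
$F=E_1\cdots E_{k-1}$ and $L=L_k$, and that
\begin{equation}\label{tail}
\|P\|_k\le2^{-k}\|P\|_j\quad\text{for all $j<k$ and all polynomials $P$ of degree at most $n_j$}.
\end{equation}
The lemma gives $E_k$. Then we choose $n_k\ge k$ so that the orthogonal
projection $\Pi_k$ of $L^2(\omega_k)$ onto the polynomials of degree at most
$n_k$ satisfies
\begin{equation}\label{proj}
\max_{\overline{\Omega_{k-1}}}|f-\Pi_kf|\le\|f\|_k\quad\text{for all entire }f.
\end{equation}
This is possible because restriction to $\overline{\Omega_{k-1}}$ is a compact
operator from the closure of the polynomials in $L^2(\omega_k)$ to
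$C(\overline{\Omega_{k-1}})$. Set
$$
\mu=\sum_{k\ge1}L_k^{-2}\omega_k,\qquad G=\prod_{k\ge1}E_k,
$$
so that $\|f\|^2=\sum\|f\|_k^2$. Estimate \eqref{eval} is clear, and the
polynomials belong to $\FF^2_\mu$ by \eqref{tail}. The function $G$ is entire,
its zeros are simple, and $H=a$ on its zero set $\Lambda$. Moreover,
$|G(0)|\asymp1$, and $|G|\asymp L_k$ on $\Gamma_k$.
\smallskip

{\it Proof of} (a). For $f\in\FF^2_\mu$, we estimate $\|f-\Pi_kf\|_j$ by
\eqref{proj} if $j<k$ and by \eqref{tail} if $j>k$. This gives
$$
\|f-\Pi_kf\|^2\lesssim\sum_{j\ge k}\|f\|_j^2\to0,\qquad k\to\infty.
$$

{\it Proof of} (b). Let $\tilde\omega_k$ be the convolution of $\omega_k$ with a
smooth radial probability density supported in $D(0,\ve_k)$, $\ve_k<1$. By
subharmonicity, $\int|f|^2d\tilde\omega_k\ge\int|f|^2d\omega_k$ for all entire
$f$. The unit ball of $\FF^2_\mu$ is locally bounded and equicontinuous. Hence,
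for $\ve_k$ small enough and for a suitable smooth function $w_0>0$, we have
$$
\int|f|^2d\tilde\omega_k\le\int|f|^2d\omega_k+\|f\|^2,\qquad
\int|f|^2w_0\,dm_2\le\|f\|^2,\qquad f\in\FF^2_\mu .
$$
So we can take $e^{-h}=w_0+\sum L_k^{-2}\tilde\omega_k$.
\smallskip

{\it Proof of} (c). If $S\ne0$ is entire, then
$\|GS\|_k^2\asymp\int|S|^2d\omega_k\ge\int|S|^2d\omega_1>0$ for all $k$, and
$GS\notin\FF^2_\mu$. On the other hand, $\|G/(\cdot-\lambda)\|_k=O(\rho^{-k})$ for
each $\lambda\in\Lambda$. Thus, $\Lambda$ is exact, and $G$ is its generating
function. The functional
$$
\Psi(f)=\sum_{k\ge1}2^{-k}\int\frac fG\,d\omega_k-a\,\frac{f(0)}{G(0)}
$$
is bounded on $\FF^2_\mu$, and $\Psi(1)\ne0$ if $C_0$ is large enough. Furthermore,
$$
\Psi\Bigl(\frac{G}{\lambda-\cdot}\Bigr)=\frac{H(\lambda)-a}{\lambda}=0,\qquad\lambda\in\Lambda .
$$
So the closed linear span $\mathcal M$ of $\{g_\lambda\}_{\lambda\in\Lambda}$
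does not contain the function $1$.

Given $w\in\CC$, choose $\lambda$ with $g_\lambda(w)\ne0$. The bounded operator
$$
f\mapsto\frac{f-f(w)g_\lambda/g_\lambda(w)}{\cdot-w}
$$
preserves the linear span of the biorthogonal system, since this span consists of
all entire functions $GR$ with $R$ rational, $R(\infty)=0$. Hence, zeros can be
divided out in $\mathcal M$. As $1\notin\mathcal M$, it follows that $\mathcal M$
contains no non-zero polynomial. In particular, its codimension is
infinite.\hfill\qed

\begin{remark}
{\rm The proof of Theorem~\ref{th2} gives somewhat more. Let $g\in\FF^p_\mu$ be a
transcendental function with simple zeros $\lambda_j$, and suppose that the
functions in $\FF^p_\mu$ vanishing at all $\lambda_j$ form a finite dimensional
space. If (A) holds, or if (B) holds with $g$ in place of $G$, then the closed
linear span of the functions $g/(\cdot-\lambda_j)$ contains the polynomials. One
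only has to take as $\xi$ a non-zero measure with finite support in
$S\setminus\{\lambda_j\}$ that annihilates this finite dimensional space.}
\end{remark}

\end{document}
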